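\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\newcommand{\op}{{\texttt{(}}}
\newcommand{\cl}{{\texttt{)}}}
\newcommand{\sed}{\operatorname{sed}}

\title{Coloured box-basket-ball systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Lam, Pylyavskyy and Sakamoto conjectured that every whurl relation defines a solitonic
cellular automaton, and proved this for a relation with three wires.
We prove the conjecture for any number of wires, any orientations and any box capacity.
Each of these systems is conjugate to the product of a coloured box-ball system and a translation.
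We construct the conserved energies, classify the solitons, and give an explicit rule
for the scattering of a fast soliton with a slow one.
With two or more colours of baskets, there are solitons in which balls are permanently bound to baskets.
\end{abstract}
\maketitle

\section{Introduction}
The box-ball system of Takahashi and Satsuma \cite{TS} is a cellular automaton in which every
state breaks up into solitons. The theory extends to coloured balls \cite{Tak,TNS}
and to boxes and carriers of arbitrary capacity \cite{HHIKTT}.
Its source is Kashiwara's theory of crystals \cite{Kas}. The local rule is a combinatorial
$R$-matrix, whose Yang--Baxter relation produces commuting time evolutions and conserved
energies \cite{FOY,HHIKTT}. Rigged configurations then linearize the dynamics and solve
the initial value problem \cite{KOSTY,KSY,S1}.

Lam and Pylyavskyy \cite{LP} found a wider family of Yang--Baxter maps, the whurl relations.
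There is one for each cyclic arrangement of wires on a cylinder, every wire pointing right or left.
The combinatorial $R$-matrix is the case where all wires point the same way.
Lam, Pylyavskyy and Sakamoto \cite{LPS} studied the automaton given by three wires, one of them reversed.
The reversed wire contributes baskets, which are movable containers for balls.
They proved that this box-basket-ball system is solitonic \cite[Theorem 5.8]{LPS}, and conjectured the same
for every whurl relation \cite[Conjecture 2.4]{LPS}.
Sakamoto \cite[Section 6]{S2} later pointed out that no analogue of the conserved energies had been found,
even for three wires. We know of no other mixed orientation for which the conjecture has been proved.

\bigskip

In this article we prove the conjecture (Theorem \ref{th:main}).
We understand the word solitonic as in the theorem of \cite{LPS}: every state separates into solitons,
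the soliton content is conserved, and scattering factorizes into two body scatterings.
The general system has $p$ colours of balls and $q$ colours of baskets, moved in an arbitrary order,
and boxes of arbitrary capacity $\theta\ge1$. The system of \cite{LPS} has $p=q=\theta=1$.

In Section \ref{sec:whurl} we write the whurl relation as a power of a crystal operator.
The power is determined by one function $D$ of two adjacent sites, and this function governs all that follows.
It gives the missing conserved quantities (Theorem \ref{th:conserved}) and the classification of
solitons (Corollary \ref{cor:classification}).

The main new tool is a carrier of capacity zero. Its repeated action washes all the baskets out of a state,
and leaves a state of the coloured box-ball system behind. We call the part that is washed out the
{\bf sediment}. No information is lost in this way, and every time evolution acts on the sediment by
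translation (Theorem \ref{th:split}). The system is therefore conjugate to the product of a coloured box-ball
system and a translation.

For $q=1$ the sediment consists of baskets only. For $q\ge2$ it may also contain balls
(Proposition \ref{prop:bound}), and no collision with a fast soliton releases them.
So the decomposition into pure ball solitons and pure basket solitons, on which the count of solitons
in \cite{LPS} rests, does not exist in general. The sediment replaces it.
Finally, Proposition \ref{prop:FS} computes the scattering of a fast soliton with any slow state by a single
sweep of crystal operators. Its proof occupies Section \ref{sec:FS}.

Several ideas come from earlier work.
The description of $R$-matrices by crystal operators acting in the transverse direction
is an instance of the duality studied in \cite{KNY,LP}.
The derivation of conservation laws and of factorization from commuting evolutions follows \cite{FOY},
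and joining regions of different capacities is a device from \cite{HHIKTT}.
Takagi \cite{Tg} used an auxiliary commuting carrier to separate the colours from the coloured box-ball system.
Maeno and Tsujimoto \cite{MT} split the one colour system with large boxes into a part of speed one and
a system with boxes of capacity one. Theorem \ref{th:split} is in the spirit of these two results,
neither of which involves baskets.

\bigskip

Some questions remain. As in \cite{FOY}, our factorization treats all solitons of a given speed as one body.
We do not prove that a tightly packed group of equal fast solitons acts on a slow state by successive sweeps.
It would also be interesting to decompose a general sediment into elementary pieces,
and to treat periodic boundary conditions.

\section{Whurl relations and crystal operators}\label{sec:whurl}

\subsection{The general whurl relation}
Fix $n\ge1$ and consider wires indexed by $\Z/(n+1)\Z$. Put $s_i=1$ if wire $i$ points to the right,
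and $s_i=-1$ otherwise. For $x,y\in\Z_{\ge0}^{n+1}$ let $(u_i,v_i)=(x_i,y_i)$ if $s_i=1$ and
$(u_i,v_i)=(y_i,x_i)$ if $s_i=-1$, and let
\[
\kappa_i=\min_{i\le j\le i+n}\,(v_i+\cdots+v_{j-1}+u_{j+1}+\cdots+u_{i+n}).
\]
The tropicalized whurl relation \cite[Section 6]{LP} is the map $R(x,y)=(x',y')$ given by
\[
x'_i=y_i+s_i(\kappa_{i+1}-\kappa_i),\qquad y'_i=x_i-s_i(\kappa_{i+1}-\kappa_i).
\]
For $s=(1,-1,1)$ these are the formulas of \cite[Section 4.2]{LPS}.
We call $\sum_i s_ix_i$ the {\it capacity} of $x$. The map $R$ interchanges the two capacities.

As in \cite{LPS}, the vacuum will be supported on one wire. The map $R$ is unchanged when the wires are
rotated, and when $(s_i,x_i,y_i)$ is replaced by $(-s_{-i},x_{-i},y_{-i})$.
We may therefore assume that the vacuum wire is wire $0$ and that $s_0=1$.

We call $i\in\{1,\ldots,n\}$ a {\it ball colour} if $s_i=1$ and a {\it basket colour} if $s_i=-1$.
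Let there be $p$ of the former and $q$ of the latter.
A {\it column} is a vector $x=(x_1,\ldots,x_n)\in\Z_{\ge0}^n$, regarded as a collection of balls and baskets.
Its {\it charge} is $\chi(x)=\sum_{i=1}^n s_ix_i$. The empty column is denoted by $\emptyset$.
A column together with a capacity $\ell\ge\chi(x)$ determines $x_0=\ell-\chi(x)$,
the number of free places. Thus $R$ acts on pairs of columns with given capacities.

\subsection{The bracket rule}
To two columns $x,y$ attach the word
\[
W(x,y)=\cl^{u_1}\,\op^{v_1}\;\cl^{u_2}\,\op^{v_2}\;\cdots\;\cl^{u_n}\,\op^{v_n}.
\]
After the brackets are matched in the usual way, the unmatched ones form a word $\cl^{\varphi}\,\op^{\varepsilon}$.
The operator $f$ reverses the last unmatched closing bracket, and its inverse $e$ reverses the first unmatched
opening bracket. Thus $f$ moves either a ball from $x$ to $y$, or a basket from $y$ to $x$.
Since $\varphi-\varepsilon=\chi(x)-\chi(y)$, we may define
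\[
D(x,y)=\varphi+\chi(y)=\varepsilon+\chi(x).
\]
This number is unchanged by $e$ and $f$, and it is at least $\max(\chi(x),\chi(y))$.
From $\varphi=\max_j(u_1+\cdots+u_j-v_1-\cdots-v_{j-1})$ we get
\begin{equation}\label{eq:D}
D(x,y)=\max_{1\le j\le n}\Big(\sum_{1\le i<j}s_ix_i+\frac{1+s_j}{2}(x_j+y_j)+\sum_{j<i\le n}s_iy_i\Big).
\end{equation}
In particular $D(x,y)$ is at most the number of balls in $x$ and $y$. We write $a_+=\max(a,0)$.

\begin{lemma}\label{lem:R}
If $x$ has capacity $\ell$ and $y$ has capacity $\theta$, then
\[
R(x,y)=f^{\,\min(D,\ell)-\min(D,\theta)}(x,y),\qquad D=D(x,y).
\]
In particular $R$ is an involution, and it is the identity when $\ell=\theta$.
\end{lemma}
\begin{proof}
Place the $n+1$ blocks $\cl^{u_i}\,\op^{v_i}$, including block $0$, on a circle.
Cut the circle just before block $i$, and let $\varphi^{(i)}$ and $\varepsilon^{(i)}$ count the unmatched closing
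and opening brackets of the resulting word. Then $\kappa_i=\sum_j u_j-\varphi^{(i)}$ and
$\varphi^{(i)}-\varepsilon^{(i)}=\ell-\theta$.

Suppose that $\ell\ge\theta$, and match the brackets around the circle. All opening brackets get matched,
and $\varepsilon^{(i)}$ arcs cross the cut before block $i$. Hence
\[
u_i'=v_i+\kappa_{i+1}-\kappa_i=v_i+\varepsilon^{(i)}-\varepsilon^{(i+1)}
\]
is the number of matched closing brackets in block $i$. So $R$ reverses exactly those brackets that are
unmatched on the circle. Once the pairs matched inside $W(x,y)$ are deleted, the circle reads
\[
\cl^{\,\ell-\chi(x)}\,\op^{\,\theta-\chi(y)}\;\cl^{\varphi}\,\op^{\varepsilon}.
\]
Block $0$ leaves $(D-\theta)_+$ of the $\varphi$ closing brackets unmatched, and it leaves $(D-\ell)_+$ of the
$\varepsilon$ opening brackets unmatched. These are then matched with each other. What remains of $W(x,y)$ is its last
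$(D-\theta)_+-(D-\ell)_+=\min(D,\ell)-\min(D,\theta)$ unmatched closing brackets.
The case $\ell\le\theta$ is symmetric.
\end{proof}

We use the formula of Lemma \ref{lem:R} also when one capacity is $\infty$.

\subsection{The energy function}
For $x$ of finite capacity $\ell$ define
\[
H(x,y)=\chi(y)-(D(x,y)-\ell)_+.
\]
Attach an integer to each column, and extend $R$ by
$(x\langle\mu\rangle,y\langle\nu\rangle)\mapsto(x'\langle\nu-H\rangle,y'\langle\mu+H\rangle)$, where $H=H(x,y)$.

\begin{prop}\label{prop:YBE}
The extended map satisfies $R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23}$.
\end{prop}

Without the attached integers this is \cite[Theorem 6.6]{LP}.

\begin{proof}
Suppose first that $q=0$. Then $\varphi^{(1)}=\varphi+(\ell-D)_+$, so $H=\ell-\varphi^{(1)}$ is the number of
pairs matched when the circle is cut before block $1$. By the rule of Nakayashiki and Yamada \cite{NY},
$R$ is the combinatorial $R$-matrix for symmetric powers of type $A_n^{(1)}$, and $-H$ is its energy function.
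The claim is then the Yang--Baxter relation for affinized crystals; see \cite[Sections 2.3, 2.4]{FOY}.

In general, let $e,f$ act on the first two and on the last two of three columns. These are the operators of a
$\mathfrak{gl}_3$ crystal whose weight is the triple of charges. Indeed, a ball colour gives the crystal of a
symmetric power of the standard representation, a basket colour gives the dual of one, and the bracket rule is the
tensor product rule. So the connected component of a given triple is a highest weight crystal
$\mathcal B(\lambda)$ with $\lambda\in\Z^3$ \cite{Kas}.

For large $M$, the crystal $\mathcal B(\lambda+(M,M,M))$ is a component of the crystal of triples with three
ball colours and no basket colours. The natural bijection between the two components commutes with $e,f$ and adds
$M$ to $\chi$ and $D$. Add $M$ to the three capacities as well. By Lemma \ref{lem:R} the bijection then
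commutes with $R$, and it adds $M$ to $H$. Each pair of columns crosses once on either side of the relation,
so the terms $M$ cancel. The claim follows from the case $q=0$.
\end{proof}

\section{The coloured box-basket-ball system}

\subsection{Description via carrier}
Choose box capacities $\theta_j\ge1$ for $j\in\Z$. The system is {\it homogeneous} if they are all equal to
one number $\theta$. This is the case of main interest, but unequal capacities will be needed in proofs.
A {\it state} is a sequence $S=(S_j)_{j\in\Z}$ of columns, almost all empty, with $\chi(S_j)\le\theta_j$.
Let $\sigma$ denote translation by one site to the right.

For $\ell\in\{0,1,\ldots,\infty\}$, the time evolution $T_\ell S=S'$ is defined by a carrier of capacity $\ell$:
\[
R(C_j,S_j)=(S'_j,C_{j+1}),\qquad C_j=\emptyset\ \text{ for } j\ll0.
\]

\begin{lemma}\label{lem:local}
If $S$ has $N$ balls, the carrier is empty after passing any $N+2$ consecutive empty sites.
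\end{lemma}
\begin{proof}
At an empty site $R$ is a power of $f$ or of $e$, so the carrier leaves with balls only or with baskets only.
In the second case $D=0$ at the next empty site, and all the baskets are left there.
In the first case a carrier with $r$ balls has $D=r$ at an empty site $j$, and leaves $\min(r,\theta_j)$ balls there.
\end{proof}

Thus $T_\ell S$ is a state. Reversing both the order of the colours and the order of the sites reflects the word $W$.
This {\it mirror symmetry} interchanges $e$ and $f$ and preserves $D$. Since $R$ is an involution,
$T_\ell$ is inverted by a carrier travelling to the left. So $T_\ell^{-1}$ is the mirror image of
$T_\ell$ for the reversed order of colours.

By Lemma \ref{lem:local}, $T_\ell^{\pm1}$ acts separately on parts of a state that are far enough apart.
We refer to this as {\it locality}. We write $S\sqcup S'\sqcup\cdots$ for a union of states, listed from left to right,
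with gaps wide enough for the operators under discussion to act on each of them separately.

Let $e_j,f_j,D_j$ refer to columns $j$ and $j+1$. If we keep the carrier in the column to the left of the site that it
is about to visit, Lemma \ref{lem:R} gives
\begin{equation}\label{eq:frame}
\sigma^{-1}T_\ell=\cdots f_{j+1}^{\alpha_{j+1}}f_j^{\alpha_j}\cdots,\qquad
\alpha_j=\min(D_j,\ell)-\min(D_j,\theta_{j+1}).
\end{equation}
Here the factors act in increasing order of $j$, and $D_j$ is evaluated just before $f_j^{\alpha_j}$ acts.
The charge moved from column $j$ to column $j+1$ is $\alpha_j$. Hence $T_\ell S=\sigma S$ if and only if all the
$\alpha_j$ vanish. In the homogeneous system $T_\theta=\sigma$.

\subsection{Combinatorial description}
\begin{prop}
We have $T_\infty=K_n\cdots K_1$, where $K_i$ moves only particles of colour $i$, as follows.
\begin{itemize}
\item If $i$ is a ball colour, a carrier travels from left to right. At each site it drops as many of its balls
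as the free places allow, and then picks up all balls of colour $i$ that were there before.
\item If $i$ is a basket colour, then every site with $h$ free places and $y_i$ baskets of colour $i$
sends $\min(h,y_i)$ of them one step to the right. All sites do this simultaneously.
\end{itemize}
\end{prop}
\begin{proof}
Take $\ell$ large in the proof of Lemma \ref{lem:R}, and read the circle starting from the $y_0$ opening brackets
of block $0$. No arc passes this starting point. If $h$ brackets are open on reaching block $i$,
then $u_i'=\min(u_i,h)$, and $h$ is replaced by $h-u_i'+v_i$.
For either sign $s_i$ this is the stated rule, with $h$ the current number of free places at the site.
\end{proof}

For $s=(1,-1,1)$ and $\theta=1$ this is the system of \cite{LPS}. On basket-free states it is the
box-ball system with $p$ colours.

\subsection{Conserved quantities}
For finite $\ell\ge0$ and $k\ge1$ define
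\[
Q_\ell(S)=\sum_j\big(D(C_j,S_j)-\ell\big)_+,\qquad m_k=Q_{k-1}-2Q_k+Q_{k+1},
\]
where $C_j$ is the carrier of $T_\ell$.
If $Q_\ell(S)=0$ then $T_\ell S=T_\infty S$. This happens as soon as $\ell$ is at least the number of balls, so
\[
Q_\ell=\sum_{k\ge1}(k-\ell)_+\,m_k .
\]
The $Q_\ell$ are additive with respect to $\sqcup$. In the homogeneous system we have
\begin{equation}\label{eq:Qtheta}
Q_\theta(S)=\sum_j\big(D_j(S)-\theta\big)_+ .
\end{equation}

\begin{theorem}\label{th:conserved}
The evolutions $T_0,T_1,\ldots,T_\infty$ commute, and each of them preserves every $Q_\ell$.
\end{theorem}
\begin{proof}
We may replace $\infty$ by a large integer. Put two empty carriers, of capacities $k$ and $\ell$, to the left of $S$.
By Proposition \ref{prop:YBE} it makes no difference whether they are interchanged before or after passing
through $S$. They are empty at both ends, where the interchange has $H=0$. Comparing the resulting states gives
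$T_kT_\ell S=T_\ell T_kS$. In passing through $S$, the integer attached to the carrier of capacity $\ell$ grows by
$\sum_j\chi(S_j)-Q_\ell(S)$. In the other order it grows by the same expression for $T_kS$.
The total charge is conserved, so $Q_\ell(T_kS)=Q_\ell(S)$.
\end{proof}

The carrier that undoes $T_\ell$ meets the same values of $D$ as the carrier of $T_\ell$.
Hence the $Q_\ell$ are also invariant under mirror symmetry.

\section{Solitons}

\subsection{Ball solitons}
Let $P$ be a basket-free state. A basket-free carrier of capacity zero is empty, so $T_0P=P$, and
$Q_0(P)$ is the number of balls. The differences $Q_0(P)-Q_\ell(P)$ are the energies $E_\ell$ of \cite{FOY}.
We call $P$ a {\it $k$-train} if $m_j(P)=0$ for all $j\ne k$. It then has $k\,m_k(P)$ balls.

Let $w$ be a column of $k$ balls and no baskets. Give site $j$ exactly $\min(k,\theta_j)$ {\it slots},
and number all slots consecutively from left to right. Let $F_w[d]$ be the state obtained by putting the
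balls of $w$ in the slots $d+1,\ldots,d+k$, in weakly increasing order of colour.
We call it a {\it soliton of amplitude $k$}.

We use the following known results on the coloured box-ball system.

\begin{theorem}[\cite{TNS,FOY,KOSTY}]\label{th:bbs}
Suppose that $\theta_j=1$ for all $j$, and let $P$ be basket-free.
\begin{enumerate}
\item We have $m_k(P)\ge0$. If $P$ is a $k$-train, then $T_\ell P=\sigma^{\min(k,\ell)}P$.
The $k$-trains with $m_k=1$ are the solitons of amplitude $k$.
\item There are $k$-trains $B_k$, almost all empty, such that
$T_\infty^tP=\sigma^tB_1\sqcup\sigma^{2t}B_2\sqcup\cdots$ for all large $t$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:trains}
For arbitrary capacities, a soliton of amplitude $k$ satisfies $T_\ell F_w[d]=F_w[d+\min(k,\ell)]$.
Theorem \ref{th:bbs}(1) also holds for arbitrary capacities, with $\sigma$ replaced by $T_1$.
\end{lemma}
\begin{proof}
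Since $D\le k$ throughout, we may replace each capacity by its minimum with $k$.
Consider adjacent columns $x,y$ with $\ell$ and $\theta$ slots, holding consecutive portions of $w$.
No brackets of $W(x,y)$ are matched. So $D$ is the number of balls in the two columns, and $f$ moves the
last ball of $x$. The occupied slots form an interval among the $\ell+\theta$ slots, and this interval is initial,
or final, or of length $k$. In each case, the number of occupied slots among the first $\ell$ exceeds the number
among the first $\theta$ by $\min(D,\ell)-\min(D,\theta)$. Hence $R$ preserves the contents of the slots,
counted from the left. Moving the carrier from the left end to the right end therefore advances the
soliton by $\min(k,\ell)$ slots.

The remaining assertions about $P$ do not involve the capacities to the left of its support, so we may
change these to $1$. On a nonempty basket-free state, $T_1$ removes a ball from the leftmost occupied site and
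moves no ball to the left. The mirror statement holds for $T_1^{-1}$.
So a high power of $T_1^{-1}$ takes $P$ deep into the region of capacity $1$.
Apply Theorem \ref{th:bbs}(1) there, and return by Theorem \ref{th:conserved}.
\end{proof}

It follows that
\begin{equation}\label{eq:g}
g_k=T_{k-1}^{-1}\,T_k^2\,T_{k+1}^{-1}
\end{equation}
acts as $T_1$ on $k$-trains, and trivially on $j$-trains for $j\ne k$.
In the homogeneous system a $k$-train with $k\le\theta$ satisfies $T_\infty P=\sigma P$.
For $k>\theta$ it satisfies $T_1^\theta P=\sigma P$ and $T_\infty^\theta P=\sigma^kP$,
so it has speed $k/\theta$. In the latter case we call it {\it fast}.

\subsection{Classification}
Say that $S$ is {\it $r$-flat} if $D_j(S)\le r$ for all $j$. If in addition $r\le\ell$ and $r\le\theta_j$ for all $j$,
then \eqref{eq:frame} gives $T_\ell S=\sigma S$ and $Q_\ell(S)=0$. Two cases are important.
\begin{itemize}
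\item A {\it sediment} is a $0$-flat state. Equivalent conditions are $T_0S=\sigma S$, or $Q_0(S)=0$.
\item In the homogeneous system, a {\it slow state} is a $\theta$-flat state.
Equivalent conditions are $T_\infty S=\sigma S$, or $Q_\theta(S)=0$.
\end{itemize}
By \eqref{eq:D} both notions are given by explicit linear inequalities on adjacent sites.
For the system of \cite{LPS}, a state is slow when adjacent columns $x,y$ satisfy $y_2\le1$ and
$x_2+y_2\le1+x_1$. This is the condition in \cite[Proposition 4.2]{LPS}.

\begin{lemma}\label{lem:escape}
Let $S$ be a state.
\begin{enumerate}
\item In the homogeneous system there is a slow state $A$ such that $T_\infty^tS=\sigma^tA\sqcup P_t$ for large $t$.
Here $P_t$ is basket-free, and its distance from $\sigma^tA$ tends to infinity.
\item For arbitrary capacities there are a basket-free state $P$ and a sediment $Z$ such that
$T_0^tS=P\sqcup\sigma^tZ$ for large $t$.
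\end{enumerate}
\end{lemma}
\begin{proof}
(1) Label the particles and follow $\sigma^{-t}T_\infty^tS$. By \eqref{eq:frame} each step is a product of operators $f_j$.
Moreover $f_j$ is used only when $D_j>0$, hence only when column $j$ or column $j+1$ contains a ball.
Balls move only to the right. So if the leftmost ball starts at $j_0$, no $f_j$ with $j<j_0-1$ is ever used.
Baskets move only to the left, and therefore every basket comes to rest.
Every ball either comes to rest or tends to $+\infty$.
Let $A$ consist of the particles that come to rest. Eventually the others are far from $A$,
so locality gives $T_\infty A=\sigma A$.

(2) Each step of $\sigma^{-t}T_0^tS$ is a product of operators $e_j$, again used only when $D_j>0$.
The same argument applies with left and right interchanged. The particles that come to rest form a sediment $Z$.
The others form a basket-free state, which is fixed by $T_0$.
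\end{proof}

\begin{prop}\label{prop:resolution}
In the homogeneous system, every state $S$ determines a unique slow state $A_\theta$ and unique $k$-trains $A_k$
for $k>\theta$, almost all empty, such that
\[
T_\infty^tS=T_\infty^tA_\theta\sqcup T_\infty^tA_{\theta+1}\sqcup\cdots\qquad\text{for all large }t.
\]
\end{prop}
\begin{proof}
Uniqueness holds because the pieces have different speeds.

Suppose first that $S$ is basket-free. We may assume that it is supported in $j\ge0$.
Change the capacities at $j<0$ to $1$. This does not affect $T_\infty^tS$ for $t\ge0$.
Pull $S$ far to the left with $T_1^{-1}$, and apply Theorem \ref{th:bbs}(2) there.
This gives a product $g$ of operators $T_\ell^{\pm1}$ such that $gS=B_1\sqcup B_2\sqcup\cdots$,
with $B_k$ a $k$-train. Now apply high powers of the operators \eqref{eq:g}, beginning with the largest $k$.
They move the trains to the right one at a time. After absorbing them into $g$, we may assume that all the $B_k$ lie
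in the region of capacity $\theta$, with gaps as wide as we wish.

There the trains with $k\le\theta$ have speed one and together form a slow state. The others have speeds $k/\theta$.
So $T_\infty^tgS$ has the required form for all $t\ge0$. For large $t$, the operator $g^{-1}$ acts on its pieces separately,
and as it would in the homogeneous system. It commutes with $T_\infty$ and preserves the $Q_\ell$ of each piece.
Hence $T_\infty^tS$ has the required form too.

For general $S$, apply this to the part $P_t$ in Lemma \ref{lem:escape}(1).
That part has no slow piece, since it escapes from $\sigma^tA$.
\end{proof}

\begin{cor}\label{cor:classification}
In the homogeneous system, $T_\infty^tS$ is a translate of $S$ for some $t\ge1$ if and only if $S$ is
a slow state or a fast train.
\end{cor}
\begin{proof}
Such a state has bounded width under $T_\infty$, so at most one $A_k$ is nonempty.
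The converse was shown above.
\end{proof}

\subsection{Separation from the box-ball system}
Write $\beta(S)=P$ and $\sed(S)=Z$ for the two states in Lemma \ref{lem:escape}(2).
The map $\beta$ takes over the role of the unbasketing of \cite{LPS}. Unlike unbasketing, it is one half of a bijection.

\begin{theorem}\label{th:split}
For arbitrary capacities, the map $S\mapsto(\beta(S),\sed(S))$ is a bijection
\[
\{\text{states}\}\longrightarrow\{\text{basket-free states}\}\times\{\text{sediments}\}.
\]
For all $\ell$ and $k$ we have
\[
\beta(T_\ell S)=T_\ell\,\beta(S),\qquad \sed(T_\ell S)=\sigma\sed(S),\qquad m_k(S)=m_k(\beta(S)).
\]
\end{theorem}
\begin{proof}
Given $P$ and $Z$, the state $T_0^{-t}(P\sqcup\sigma^tZ)$ is independent of $t$ for large $t$, by locality.
This defines the inverse map. If $S$ corresponds to $(P,Z)$, then for large $t$
\[
T_0^tT_\ell S=T_\ell(P\sqcup\sigma^tZ)=T_\ell P\sqcup\sigma^{t+1}Z .
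\]
For finite $\ell$ we also have $Q_\ell(S)=Q_\ell(P\sqcup\sigma^tZ)=Q_\ell(P)$.
\end{proof}

In particular $m_k(S)\ge0$. We call it the number of {\it ball solitons of amplitude $k$} in $S$.
The initial value problem for any whurl relation is now reduced to the one for the coloured box-ball system,
which is solved in \cite{KOSTY,KSY}.

We call the balls of $\sed(S)$ {\it bound}. The number of balls of $S$ that are not bound is $Q_0(S)$.
In examples we write a column as a monomial in its colours, and separate adjacent columns by bars.

\begin{prop}\label{prop:bound}
Every state without balls is a sediment. There is a sediment containing a ball if and only if $p\ge1$ and $q\ge2$.
\end{prop}
\begin{proof}
The first assertion follows from \eqref{eq:D}. If $q=0$, a sediment is empty because $D\ge\chi$.
If $q=1$ and $j$ is the basket colour, then \eqref{eq:D} gives $\sum_{i<j}x_i+\sum_{i>j}y_i\le0$ for all adjacent
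columns $x,y$ of a sediment. So there are no balls.
Now let $b<b'$ be basket colours and let $c$ be a ball colour. According to the position of $c$, take
\[
(c\,b\mid b')\ \text{ if } c<b,\qquad (b\,c\,b')\ \text{ if } b<c<b',\qquad (b\mid b'c)\ \text{ if } b'<c.
\]
In each case the bracket rule gives $D_j=0$ for all $j$.
\end{proof}

\section{Scattering}

\subsection{Scattering data}
In this section the system is homogeneous. We call the sequence in Proposition \ref{prop:resolution} the
{\it outgoing data} $S^+=(A_k^+)_{k\ge\theta}$. By mirror symmetry there are also {\it incoming data}
$S^-=(A_k^-)_{k\ge\theta}$. They describe $T_\infty^tS$ for $t\ll0$, when the pieces come in the opposite order.
A nonempty $A_k^\pm$ is called a {\it body}. It has speed $k/\theta$.

Both maps $S\mapsto S^\pm$ are bijections onto the set of all such sequences. To invert them, evolve the bodies
separately until they are far apart in the appropriate order, take the union, and evolve back.
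The {\it scattering map} is $\mathcal S\colon S^-\mapsto S^+$.

\begin{lemma}\label{lem:data}\
\begin{enumerate}
\item The map $\mathcal S$ commutes with the action of $T_\ell$ on all bodies at once, with the action of $T_1$ on
one fast body, and with the translation of any one body.
\item The states $A_k^-$ and $A_k^+$ have the same invariants $m_j$, the same number of balls, and the same
number of baskets of each colour.
\end{enumerate}
\end{lemma}
\begin{proof}
By commutativity and locality, the data of $T_\ell S$ are obtained by applying $T_\ell$ to each body.
For $k>\theta$ the operator $g_k$ fixes slow states. So it acts as $T_1$ on $A_k^\pm$ and fixes the other bodies,
and $g_k^\theta$ translates $A_k^\pm$ alone. Combining these with $\sigma=T_\theta$, we can also translate the slow body alone.
This proves (1).

A slow state has $m_j=0$ for $j>\theta$. By additivity, $m_j(S)=m_j(A_j^\pm)$ for $j>\theta$, and
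$m_j(S)=m_j(A_\theta^\pm)$ for $j\le\theta$. This determines the number of balls in each fast train.
All other particles lie in the slow body, which proves (2).
\end{proof}

So two incoming bodies produce two outgoing bodies with the same speeds. We write such a
{\it two body scattering} as $A_k\ast A_j\longrightarrow A_j'\ast A_k'$, where $k>j$.
Two fast bodies contain no baskets, and scatter as in the coloured box-ball system.
For two solitons the outcome is given by the combinatorial $R$-matrix; see \cite{TNS,FOY,HHIKTT}.

\subsection{A fast soliton and a slow state}
Let $A$ be a slow state supported in $j\ge1$, and let $w$ be a column of $k>\theta$ balls.
Put $w$ at site $-1$, disregarding capacities, and perform the following {\it sweep}:
\begin{center}
for $j=-1,0,1,\ldots$ in turn, apply $f_j$ repeatedly until $D_{j+1}\ge k$.
\end{center}
Let $a_j$ be the number of times that $f_j$ is applied.

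\begin{prop}\label{prop:FS}
The sweep is well defined. For all large $j$ we have $a_j=k$, and step $j$ ends with a fixed slow state $A'$ together with a
fixed column $w'$ of $k$ balls at site $j+1$. The scattering is
\[
F_w[d]\ast A\longrightarrow A'\ast F_{w'}[d+\delta],\qquad
\delta=\sum_{j\ge-1}(k-a_j)=\sum_j j\,\big(\chi(A_j)-\chi(A'_j)\big),
\]
where $A_j$ and $A'_j$ denote the columns of $A$ and $A'$.
\end{prop}

The proof is given in Section \ref{sec:FS}. The same outcome is reached under any $T_\ell$ with $\ell>\theta$.
Indeed, the outgoing data of $T_\ell^tS$ are $T_\ell^tA'$ and $T_\ell^tF_{w'}[d+\delta]$.
For large $t$ these are far apart in the outgoing order, so $T_\ell^tS$ is their union.

\begin{cor}\label{cor:baskets}\
\begin{enumerate}
\item If $A$ has no balls, then $A'=\sigma^{-1}A$ and $w'=w$, and $-\delta$ is the number of baskets.
\item If $\sed(A)$ has no balls, for instance if $q=1$, then $\sed(A')=\sigma^{-1}\sed(A)$.
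\end{enumerate}
\end{cor}
\begin{proof}
(1) Suppose that column $j$ equals $w$ at the start of step $j$. The word of columns $j,j+1$ consists of closing
brackets, which $f_j$ reverses from right to left. When all are reversed, the two columns have been interchanged and
$D_{j+1}=k$. Until then the first bracket is not reversed. So column $j+1$ either has fewer than $k$ balls, or
has a basket whose colour precedes all the colours of $w$. In both cases $D_{j+1}<k$ by \eqref{eq:D}.
Thus step $j$ interchanges the two columns, and (1) follows.

(2) We have $T_0^tA=\beta(A)\sqcup\sigma^t\sed(A)$ for large $t$, and $T_0$ fixes the fast soliton.
By Lemma \ref{lem:data}(1), $T_0^tA'$ is what remains after the soliton passes first through $\beta(A)$ and then through
$\sigma^t\sed(A)$. By (1) this is a basket-free state independent of $t$, followed by $\sigma^{t-1}\sed(A)$.
\end{proof}

Thus in the system of \cite{LPS} collisions only translate the sediment of a slow state. Its nonempty columns are
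the basket solitons that are extracted there by repeated collisions.

\begin{example}
Take the system of \cite{LPS}, with basket colour $b$ and ball colour $c$.
Let $w=c^3$ and $A=(b\mid b^3c\mid c)$. After $f_{-1}^3$, the sweep proceeds as follows on the sites $0,\ldots,4$:
\[
\begin{array}{r|c|c|c|c|c|}
 & c^3 & b & b^3c & c & \emptyset\\
f_0^3 & \emptyset & bc^3 & b^3c & c & \emptyset\\
f_1^4 & \emptyset & b^3c & bc^3 & c & \emptyset\\
f_2^2 & \emptyset & b^3c & bc & c^3 & \emptyset\\
f_3^3 & \emptyset & b^3c & bc & \emptyset & c^3
\end{array}
\]
So $A'=(b^3c\mid bc)$ and $\delta=0$, in agreement with \cite[Example 5.4]{LPS}.
\end{example}

\begin{example}
Let $b<c<b'$, let $A=(b\,c\,b')$ be the sediment of Proposition \ref{prop:bound}, and let $w=c^k$.
Every step of the sweep moves $k$ balls and no basket. So $A'=A$ and $\delta=0$.
The soliton passes through this bound state without a trace, whereas it displaces a free basket by $-1$.
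\end{example}

More generally, Lemma \ref{lem:data}(2) shows that a collision preserves both $Q_0$ and the number of balls of the slow body.
A sediment therefore remains a sediment, and its balls are never released.
So \cite[Proposition 5.5]{LPS}, which separates the balls of a slow soliton from its baskets by repeated collisions,
has no analogue when $p\ge1$ and $q\ge2$.

\subsection{The solitonic property}
\begin{theorem}\label{th:main}
For every whurl relation and every box capacity $\theta\ge1$, the coloured box-basket-ball system has the following properties.
\begin{enumerate}
\item As $t\to\infty$, and as $t\to-\infty$, every state separates into a slow state and trains of fast solitons,
ordered by speed.
\item Every time evolution preserves the number $m_k$ of ball solitons of each amplitude, and preserves the sediment up
to translation. The incoming and outgoing bodies of a given speed have the same numbers of ball solitons of each
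amplitude, of bound balls, and of baskets of each colour.
\item The scattering map is the composition of two body scatterings, one for each pair of bodies. These may be performed
in any order in which each step interchanges two adjacent bodies. In particular the two body scatterings satisfy
the Yang--Baxter relation.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is Proposition \ref{prop:resolution} and its mirror image.
Part (2) follows from Theorems \ref{th:conserved} and \ref{th:split} and Lemma \ref{lem:data}(2).

For (3), fix incoming data. Choose real numbers $\xi_k$ so that no three of the lines $j=\xi_k+tk/\theta$
corresponding to the bodies pass through one point of the $(j,t)$ plane. Translate $A_k^-$ by $\lfloor L\xi_k\rfloor$,
where $L$ is large. By Lemma \ref{lem:data}(1), the scattering map and all the two body scatterings commute with these translations.

Modulo $\sigma$ and $T_\infty^\theta$, two given bodies of different speeds have only finitely many relative translations.
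So their collision occupies a region of the plane whose size is bounded independently of $L$,
and it displaces them by a bounded amount. The crossings of the lines $j=L\xi_k+tk/\theta$ recede from each other,
and from the remaining lines, as $L$ grows. By locality, for large $L$ the evolution is a succession of isolated
two body scatterings, in the order in which the lines cross. This gives the factorization in that order.

For three bodies, both possible orders arise from suitable $\xi_k$. This proves the Yang--Baxter relation.
Scatterings of disjoint pairs commute. The orders in (3) are the reduced words of the longest permutation, and any two of them are connected by
braid and commutation moves. Hence they all give the same map.
\end{proof}

\section{Proof of the fast-slow scattering rule}\label{sec:FS}
We prove Proposition \ref{prop:FS}. By Lemmas \ref{lem:trains} and \ref{lem:data}, the scattering has the form
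$F_w[d]\ast A\longrightarrow A'\ast F_{w'}[d+\delta]$, where $A'$, $w'$ and $\delta$ do not depend on $d$.
We first compute these data for boxes of capacity $k-1$, in which $A$ is still a slow state.
Then we show that they do not depend on the capacity.

\subsection{Boxes of capacity $k-1$}
Let $S=F_w[d]\sqcup A$, with the soliton far to the left. Then $Q_k(S)=0$ and $Q_{k-1}(S)=1$,
and these values persist for all time. The first equation shows that $T_\infty=T_k$ on the orbit of $S$.
By \eqref{eq:Qtheta}, the second shows that at each time there is exactly one $j$ with $D_j\ge k$.
We call this $j$ the {\it front}. We work in the moving frame, where one time step is $\sigma^{-1}T_k$.

\begin{lemma}\label{lem:front}
Suppose that the front is at $j$. The next time step applies $f_j,f_{j+1},\ldots,f_{j'}$ once each, where $j'\ge j$
is the first index such that $D_{j'+1}<k$ after $f_{j'}$ is applied. The new front is at $j'$.
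\end{lemma}
\begin{proof}
In \eqref{eq:frame} we have $\alpha_i=1$ if $D_i\ge k$, and $\alpha_i=0$ otherwise.
So nothing happens for $i<j$, and the operators $f_j,\ldots,f_{j'}$ are applied as stated.
The values $D_i$ for $i\ge j'+2$ have not been changed, so nothing happens after $j'$.
At the end of the step we still have $D_{j'}\ge k$, since $f_{j'}$ preserves $D_{j'}$.
By uniqueness of the front, the new front is $j'$.
\end{proof}

Now concatenate the time steps. By Lemma \ref{lem:front}, the evolution applies $f_j$ until $D_{j+1}\ge k$,
then applies $f_{j+1}$ until $D_{j+2}\ge k$, and so on. While the soliton is in empty space, this just moves
all of its $k$ balls from each column to the next. In particular we pass through the configuration with $w$ at site $-1$
and $A$ untouched. From then on the evolution is the sweep.

By Proposition \ref{prop:resolution} the state eventually consists of $A'$ and a free soliton $F_{w'}$.
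This soliton contains the front and tends to $+\infty$. Hence every step of the sweep terminates,
$a_j=k$ for large $j$, and the sweep produces $A'$ and $w'$.

Every application of $f_j$ except the first one begins a new time step. So the front spends $a_j-1$ time steps at $j$,
as compared with $k-1$ for a free soliton. In the moving frame a free soliton advances one slot per time step. Therefore
\[
\delta=\sum_{j\ge-1}(k-a_j).
\]
Each $f_j$ raises the moment $\sum_i i\,\chi(S_i)$ by one. Comparing the moments before and after the sweep
gives the second formula for $\delta$.

\subsection{Arbitrary capacity}
Let $(A',w',\delta)$ be the outcome for capacity $\theta$, and let $(A'',w'',\delta'')$ be the outcome for capacity $k-1$.
Consider the system with $\theta_j=\theta$ for $j<0$ and $\theta_j=k-1$ for $j\ge0$.
The states $A$ and $A'$ are $\theta$-flat, so $T_\theta$ and $T_k$ translate them by one site wherever they are.
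By Lemma \ref{lem:trains}, these operators advance a soliton of amplitude $k$ by $\theta$ and $k$ slots respectively.
Every site has at least $\theta$ and at most $k-1$ slots. Thus the soliton never gains on $A$ under $T_\theta$,
and it is faster than $A'$ everywhere under $T_k$.

Translate $A$ far to the left, and the two outcomes with it. Take $S=F_w[d]\sqcup A$ so that under $T_k$ the collision is
over long before the origin is reached. Choose $r$ so large that $T_\theta^r$ carries both pieces of $S$
deep into the region $j\ge0$. Then choose $t$ much larger than $r$.

If we apply $T_k^t$ first, the collision takes place among boxes of capacity $\theta$. The soliton then gets so far ahead that
$T_\theta^r$ causes no further collision. Hence
\[
T_\theta^rT_k^tS=\sigma^{r+t}A'\sqcup F_{w'}[d+r\theta+tk+\delta].
\]
If we apply $T_\theta^r$ first, the two pieces cross the origin without meeting, and collide among boxes of capacity $k-1$. Hence
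\[
T_k^tT_\theta^rS=\sigma^{r+t}A''\sqcup F_{w''}[d+r\theta+tk+\delta''].
\]
The left sides agree by Theorem \ref{th:conserved}. So $(A',w',\delta)=(A'',w'',\delta'')$,
and Proposition \ref{prop:FS} is proved. \qed

\end{document}
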